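\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\mathrm{Ind}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Siegel series for $F_4$ and $E_8$]{Quartic and Quintic Rings \\ and Siegel Series for $F_4$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

Our aim is to compute the generic Fourier coefficients of two degenerate Eisenstein series, one on the split group of type $F_4$ and the other on the split group of type $E_8$. Each group has a maximal parabolic subgroup $P=MN$ such that the orbits of generic characters of $N$ correspond to \'etale algebras of degree $n$, with $n=4$ for $F_4$ and $n=5$ for $E_8$ \cite{WY}. Over $\Z$, they correspond to quartic or quintic rings with a resolvent \cite{B1,B2}.
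\vskip 5pt

The cubic case belongs to $G_2$, where Jiang and Rallis \cite{JR} found that the coefficient attached to $E$ is essentially $\zeta_E/\zeta$. This raises the problem of proving the same for $F_4$ and $E_8$. The obstacle is local: one has to evaluate a $p$-adic oscillatory integral over a non-abelian unipotent group of dimension $20$ or $104$.
\vskip 5pt

We solve this problem at every finite place. Let $e$ be an integral generic character, with associated order $R$ in the \'etale $\Q$-algebra $E$. We show that the finite part of the $e$-th Fourier coefficient of the spherical Eisenstein series induced from $P$ is
\[
\frac{\zeta_E(s+\frac12)}{\zeta(s+\frac12)}\cdot\frac{\cP_e(s)}{d(s)}.
\]
Here $d(s)$ is an explicit product of $7$ or $20$ Riemann zeta functions, and $\cP_e$ is a Dirichlet polynomial such that $[\cO_E:R]^s\,\cP_e(s)$ is an even function of $s$. {\em If $R$ is the maximal order, then $\cP_e=1$.} No condition is placed on the ramification of $E$, and the primes $2$, $3$ and $5$ are included. The local result holds over every nonarchimedean local field of characteristic $0$. We do not evaluate the archimedean integral, and we give $\cP_e$ in closed form only for orders of squarefree index.
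\vskip 5pt

The main point is that the local integral need not be evaluated term by term. It is a polynomial in $q^{-s}$. In the unramified case, its linear coefficient counts the rational points of a scheme of length $n$, and its top coefficient is an eigenvalue of the longest element in the Hecke algebra of a finite Chevalley group. The size of this eigenvalue turns an inequality on the zeros of the polynomial into an equality, and this leaves only a handful of possibilities. A global argument, in which the ground field varies, then takes care of all ramified cases.
\vskip 5pt

The paper is arranged as follows:
\begin{itemize}
\item[-] \S\ref{S:structure} describes the groups and the parametrization of rings, and proves a geometric lemma valid in all characteristics.
\item[-] \S\ref{S:dps} introduces the local integrals and their functional equation.
\item[-] \S\ref{S:coeff} computes their linear and top coefficients.
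\item[-] \S\ref{S:unram} settles the unramified case in large residue characteristic.
\item[-] \S\ref{S:global} derives a product formula from the Eisenstein series.
\item[-] \S\ref{S:main} proves the main results, Theorems \ref{T:local} and \ref{T:global}.
\end{itemize}
\vskip 5pt

We end with some related work and the sources of our methods:
\begin{itemize}
\item The computation of \cite{JR} was interpreted in terms of cubic rings by Gan, Gross and Savin \cite{GGS}, and extended by Xiong \cite{X}.
\item Our polynomials are analogs of the Siegel series of symplectic groups; see Katsurada \cite{Kat} and Ikeda \cite{I} for the functional equation in that case.
\item The use of uniqueness and intertwining operators goes back to Casselman--Shalika \cite{CS} and Karel \cite{Kar}. The passage to generalized Gelfand--Graev representations of finite groups is in the spirit of Barbasch--Moy \cite{BM}. Determining ramified local factors by a global functional equation is an idea of Deligne, used for local coefficients by Shahidi \cite{Sh}.
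\item One motivation for \cite{JR} was the holomorphy of $\zeta_E/\zeta$. Proofs of Artin holomorphy have recently been announced (see \cite{AH}). We neither use nor address this question.
\end{itemize}

\section{\bf Structure Theory}\label{S:structure}

\subsection{\bf The parabolic subgroup.}
Let $G$ be the Chevalley group over $\Z$ of type $F_4$ or $E_8$, with positive roots $\Phi^+$ and Weyl group $W$. The longest element of $W$ is $w_0=-1$; fix a representative $w\in G(\Z)$. Let $P=MN$ be the standard maximal parabolic subgroup obtained by omitting the simple root $\alpha_0$ in the table below (Bourbaki numbering). Let $\omega$ and $\omega^\vee$ be the corresponding fundamental weight and coweight, and put $r=\langle\omega,\omega^\vee\rangle$. We view $\omega$ as a character of $P$. The modulus character of $P$ is $|\omega|^\kappa$.
\[
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
G & n & \alpha_0 & M^{\rm der} & |\Phi^+| & \dim N & r & \kappa\\ \hline
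F_4 & 4 & \alpha_2 & \SL_2\times\SL_3 & 24 & 20 & 6 & 5\\ \hline
E_8 & 5 & \alpha_5 & \SL_4\times\SL_5 & 120 & 104 & 20 & 11\\ \hline
\end{array}
\]
The {\em level} of a root $\alpha$ is $\langle\alpha,\omega^\vee\rangle$. Let $X$ be the quotient of $N$ by the root subgroups of level $\geq2$, and let $V$ be the dual of the vector group $X$. An element $e\in V$ is thus a homomorphism $N\to\mathbb G_a$, and we write $e\cdot m=e\circ\mathrm{Ad}(m)$ for $m\in M$.

\subsection{\bf Quartic and quintic rings.}\label{SS:rings}
For $F_4$, $V$ is the space of pairs of ternary quadratic forms, and $M$ is the image of $\GL_2\times\GL_3$ in $\GL(V)$. For $E_8$, $V$ is the space of quadruples of alternating forms in five variables, and $M$ is the image of $\GL_4\times\GL_5$. Let $Z_e$ be the intersection of the two conics in $\PP^2$ in the first case. In the second, let it be the locus in $\PP^3$ where the linear combination of the four forms has rank $\leq2$. We need the following facts from \cite{WY,B1,B2,BSW}.
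\begin{itemize}
\item[(a)] There is an integral polynomial $\Delta$ on $V$, of degree $2r$, with $\Delta(e\cdot m)=\omega(m)^2\Delta(e)$. We call $e$ {\em nondegenerate} if $\Delta(e)\neq0$.
\item[(b)] Let $k$ be a field of characteristic $0$ or $>5$. If $e\in V(k)$ is nondegenerate, then $Z_e=\mathrm{Spec}\,E_e$ for an \'etale algebra $E_e$ of degree $n$. This gives a bijection between nondegenerate $M(k)$-orbits and such algebras. The stabilizer of $e$ in $M(k)$ is $\mathrm{Aut}(E_e)$.
\item[(c)] Over a principal ideal domain of characteristic $0$, a nondegenerate $e$ determines an order $R_e\subset E_e$ of discriminant $\Delta(e)$. Every maximal order arises in this way.
\end{itemize}
We fix $e_0\in V(\Z)$ with $R_{e_0}=\Z^n$, so that $\Delta(e_0)=1$.

\subsection{\bf The nilpotent orbit.}
Over $\C$, the Killing form identifies $V$ with the level $-1$ part of $\mathfrak g$. The nondegenerate elements lie in the even nilpotent orbit $F_4(a_3)$ or $E_8(a_7)$, and their Jacobson--Morozov parabolic is the opposite $\bar P$ of $P$ \cite{Ca}. Thus a nondegenerate $e$ is a Richardson element of $\bar{\mathfrak n}$ whose centralizer lies in $\bar P$. Richardson elements form a single $\bar P$-orbit. Hence $\bar P$ is the only conjugate of $P$ whose nilradical contains $e$.

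\begin{lemma}\label{L:geom}
Let $k$ be any field, let $e\in V(k)$ be nondegenerate, and let $g\in G(k)$ lie outside the open cell $PwN$. Then there is a homomorphism $\iota:\mathbb G_a\to N\cap g^{-1}Pg$ over $k$ with $e\circ\iota=\mathrm{id}$.
\end{lemma}
\begin{proof}
By the Bruhat decomposition, after moving $e$ in its $M(k)$-orbit, we may assume that $g$ represents some $y\in W\smallsetminus W_Mw_0$. Let $V_y\subset V$ be the coordinate subspace of functionals which vanish on each root subgroup of $N\cap y^{-1}Py$. If $e\notin V_y$, one of these root subgroups provides $\iota$. So it suffices to show that $\Delta$ vanishes identically on $V_y$. As $\Delta$ has integer coefficients, we may check this over $\C$.

An element of $V_y(\C)$ is supported on roots $-\alpha$ such that $y\alpha$ is not a root of $P$. It therefore lies in the nilradical of $y^{-1}Py$. If it were nondegenerate, we would have $y^{-1}Py=\bar P$, that is, $y\in W_Mw_0$.
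\end{proof}

\section{\bf Degenerate Principal Series}\label{S:dps}

In \S\ref{S:dps}--\ref{S:unram}, $F$ is a nonarchimedean local field of characteristic $0$, with ring of integers $\cO$, uniformizer $\pi$ and residue field $k$ of order $q$ and characteristic $p$. Fix an additive character $\psi$ of conductor $\cO$, put $\psi_e=\psi\circ e$, and give $N(\cO)$ volume $1$. We set
\[
t=q^{-s},\qquad x=q^{-s-1/2},\qquad \zeta(s)=(1-q^{-s})^{-1}.
\]

\subsection{\bf The intertwining operator.}
Let $I(s)=\Ind_P^G|\omega|^s$ (normalized induction), with spherical vector $f^0_s$ such that $f^0_s(1)=1$. It is a submodule of the principal series with parameter $\lambda_s=s\omega-\rho_M$. The operator
\[
\cM(s):I(s)\longrightarrow I(-s),\qquad \cM(s)f(g)=\int_Nf(wug)\,du,
\]
converges for large $\Re s$ and is rational in $t$.

Grade the coroots of $N$ by $j=\langle\omega,\alpha^\vee\rangle$, and write $[d]$ for the irreducible representation of $\SL_2$ of dimension $d$. Under the principal $\SL_2$ of the dual group of $M$, the graded pieces are
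\begin{align*}
F_4:&\quad [2]\otimes[3],\quad [3]\otimes[3],\quad [2],\quad [3];\\
E_8:&\quad [4]\otimes([7]+[3]),\quad ([5]+[1])\otimes[5],\quad [4]\otimes[5],\quad [7]+[3],\quad [4].
\end{align*}
To a summand $[d]$ in degree $j$, attach the pair $(j,l)$ with $l=(d+1-j)/2$. The values of $l$ in the resulting multiset $\Sigma$ are:
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
 & j=1 & j=2 & j=3 & j=4 & j=5\\ \hline
F_4 & 1,2 & 0,1,2 & 0 & 0 & \\ \hline
E_8 & 1,2,2,3,3,4,5 & 0,1,2,2,3,4 & 0,1,2,3 & 0,2 & 0\\ \hline
\end{array}
\]
The Gindikin--Karpelevich formula telescopes to $\cM(s)f^0_s=c(s)f^0_{-s}$, where $c(s)=a(s)D(s)$ and
\[
a(s)=\prod_{(j,l)\in\Sigma}\zeta\bigl(j(s-\tfrac12)+1-l\bigr),\qquad
D(s)=\prod_{(j,l)\in\Sigma}(1-q^{-l}x^j).
\]
The function $a(s)$ has no zeros or poles for $\Re s<0$, and the zeros of $D(s)$ have $\Re s\leq-\frac12$. The factors of $D$ with $l=0$ are $1-x^2,\dots,1-x^n$. We also read off from the table that
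\begin{equation}\label{E:sums}
\sum_\Sigma j=2r+n-1,\qquad \sum_\Sigma l=\tfrac12|\Phi^+|-r,\qquad |\Sigma|\equiv n-1\pmod 2.
\end{equation}

\begin{lemma}\label{L:holo}
$\cM(s)$ is holomorphic for $\Re s<0$.
\end{lemma}
\begin{proof}
Suppose there is a pole at $s_0$, with $b=-\Re s_0>0$, and let $\cM_0$ be the leading Laurent coefficient. The functional $f\mapsto\cM_0f(1)$ is nonzero and factors through the Jacquet module along the Borel subgroup, with exponent $\lambda_{-s_0}$. It kills the functions supported on $PwN$, since $\cM(s)f(1)$ is entire for these.

The Bruhat cells contribute the exponents $y\lambda_{s_0}$, for $y\in W$ with $y\Phi_M^+\subset\Phi^+$. The open cell corresponds to the involution $y=w_0w_{0,M}$, which preserves $\Phi_M^+$ and exchanges $\lambda_{s_0}$ and $\lambda_{-s_0}$. So another cell must contribute $\lambda_{-s_0}$. Taking real parts, we obtain $y'\neq1$ with $y'\Phi_M^+\subset\Phi^+$ and $y'\lambda_b=\lambda_b$. But $y'\notin W_M$, and $y'\rho_M$ is a nonnegative combination of positive roots. Hence
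\[
\langle y'\lambda_b,\omega^\vee\rangle\leq b\langle y'\omega,\omega^\vee\rangle<br=\langle\lambda_b,\omega^\vee\rangle,
\]
which is a contradiction.
\end{proof}

\subsection{\bf Jacquet integrals.}
For nondegenerate $e\in V(F)$ and large $\Re s$, put
\[
\ell_{e,s}(f)=\int_Nf(wu)\,\psi_e(u)^{-1}\,du,\qquad f\in I(s).
\]
A change of variables gives
\begin{equation}\label{E:change}
\ell_{e,s}(m\cdot f)=|\omega(m)|^{\kappa/2-s}\,\ell_{e\cdot m,s}(f)\qquad\text{for $m\in M(F)$.}
\end{equation}

\begin{lemma}\label{L:unique}
If the restriction of $f_s$ to $G(\cO)$ is independent of $s$, then $\ell_{e,s}(f_s)\in\C[t^{\pm1}]$. For every $s$, the functional $\ell_{e,s}$ is nonzero and spans $\mathrm{Hom}_N(I(s),\psi_e)$.
\end{lemma}
\begin{proof}
Treat $t$ as an indeterminate, so that $I(s)$ becomes a representation $\mathcal I$ over $\C[t^{\pm1}]$. The functions supported on $PwN$ form an $N$-submodule isomorphic to $C_c^\infty(N)[t^{\pm1}]$. The quotient is the space of sections of an equivariant $l$-sheaf on the complement of the open cell. The stabilizer in $N$ of a point of this complement acts trivially on the stalk, and $\psi_e$ is nontrivial on it by Lemma \ref{L:geom}. For an algebraic action, the absence of equivariant distributions on every orbit implies their absence on the whole space \cite[Theorems 6.9 and 6.15]{BZ}. So the $(N,\psi_e)$-coinvariants of the quotient vanish. By exactness, those of $\mathcal I$ are free of rank one over $\C[t^{\pm1}]$. Specializing $t$ gives a unique functional for each $s$, which agrees with the integral where the latter converges.
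\end{proof}

There is therefore a rational function $\gamma_e(s)$ of $t$ with
\[
\ell_{e,-s}\circ\cM(s)=\gamma_e(s)\,\ell_{e,s}.
\]
By Lemma \ref{L:holo}, it is holomorphic for $\Re s<0$.

\subsection{\bf Siegel series.}
For nondegenerate $e\in V(\cO)$, the {\em Siegel series} is $J_e(s)=\ell_{e,s}(f_s^0)$. It satisfies
\begin{equation}\label{E:FE}
c(s)J_e(-s)=\gamma_e(s)J_e(s).
\end{equation}
Write $f_s^0(wu)=q^{-(s+\kappa/2)h(u)}$. Then $h(u)$ is a nonnegative integer, which vanishes exactly for $u\in N(\cO)$. Thus
\begin{equation}\label{E:expand}
J_e(s)=\sum_{h\geq0}C_h\,q^{-h(\kappa-1)/2}x^h,\qquad
C_h=\sum_{\substack{u\in N(F)/N(\cO)\\ h(u)=h}}\psi_e(u)^{-1}.
\end{equation}
The finite sum $C_h$ does not change if $e$ is multiplied by a unit, as one sees by conjugating with $\omega^\vee(\cO^\times)$. So it is a Galois invariant algebraic integer, that is, $C_h\in\Z$. By Lemma \ref{L:unique}, $J_e$ is a polynomial in $x$, with constant term $1$.

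Let $E=E_e$, and let $\zeta_E(s)$ be the product of the local zeta functions of the factors of $E$. Define $\delta(e)$ by $[\cO_E:R_e]=q^{\delta(e)}$, and define a rational function $\cP_e$ of $x$ by
\begin{equation}\label{E:defP}
J_e(s)=D(s)\cdot\frac{\zeta_E(s+\frac12)}{\zeta(s+\frac12)}\cdot\cP_e(s).
\end{equation}

\section{\bf Two Coefficients of the Siegel Series}\label{S:coeff}

The residue characteristic is arbitrary in this section. Let $\bar e\in V(k)$ be the reduction of $e$, and let $\bar\psi$ be the character $z\mapsto\psi(\pi^{-1}z)$ of $k$.

\subsection{\bf The linear coefficient.}
\begin{prop}\label{P:linear}
Suppose that the two or four forms which make up $\bar e$ are linearly independent. Then
\[
J_e(s)/D(s)=1+\bigl(|Z_{\bar e}(k)|-1\bigr)x+O(x^2).
\]
\end{prop}
\begin{proof}
Let $Y=\PP^1\times\PP^2$ or $\PP^3\times\mathrm{Gr}(2,5)$ be the closed $M$-orbit in $\PP(X)$. We have $\int_Nf_s^0(wu)\,du=c(s)$ and $\lambda_s=(s+\kappa/2)\omega-\rho$. So the Gindikin--Karpelevich formula shows that the number of cosets with $h(u)=1$ is
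\[
(q-1)\sum_{\langle\omega,\alpha^\vee\rangle=1}q^{\mathrm{ht}(\alpha^\vee)-1}=(q-1)\,|Y(k)|.
\]
By a computation in $\SL_2$, the $M(\cO)$-conjugates of $x_{\alpha_0}(\pi^{-1})$ have $h=1$. Their images in $\pi^{-1}X(\cO)/X(\cO)\cong X(k)$ are the $(q-1)|Y(k)|$ nonzero points of the cone over $Y$. These conjugates therefore account for all the cosets with $h=1$, and $C_1$ is the sum of $\bar\psi\circ\bar e$ over the nonzero points of this cone.

For $F_4$, the points are $v\otimes z\otimes z$, with $0\neq v\in k^2$ and $z$ running over representatives of $\PP^2(k)$. Summing first over $v$ gives
\[
C_1=q^2|Z_{\bar e}(k)|-(q^2+q+1).
\]
For $E_8$, the points are $v\otimes(z\wedge z')$, with $v$ running over representatives of $\PP^3(k)$ and $z\wedge z'\neq0$. Let $\beta$ be an alternating form of rank $i$ on $k^5$. The sum of $\bar\psi(\beta(z,z'))$ over all pairs is $q^{10-i}$, and there are $q^6+q^5-q$ linearly dependent pairs. So the sum over nonzero decomposable bivectors is
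\[
\frac{q^{10-i}-q^6-q^5+q}{|\SL_2(k)|}=
\begin{cases}-(q^2+1)&\text{if $i=4$;}\\ q^5-(q^2+1)&\text{if $i=2$.}\end{cases}
\]
Rank $0$ is excluded by the hypothesis. Hence
\[
C_1=q^5|Z_{\bar e}(k)|-(q^5+q^4+2q^3+2q^2+q+1).
\]
In both cases $q^{-(\kappa-1)/2}C_1=|Z_{\bar e}(k)|-1-\sum_{(1,l)\in\Sigma}q^{-l}$, as required.
\end{proof}

\subsection{\bf The top coefficient.}\label{SS:top}
Assume that $\Delta(e)$ is a unit, and let $\bar I=\Ind_{P(k)}^{G(k)}1$. By Lemma \ref{L:geom}, the $(N(k),\bar\psi\circ\bar e)$-eigenspace of $\bar I$ is a line. It is spanned by the function $\bar\phi$ supported on the open cell with $\bar\phi(wu)=\bar\psi(\bar e(u))$. Thus $\bar\phi$ lies in an irreducible constituent $\tau_e$ of $\bar I$, which has multiplicity one. Let $\theta_e$ be the scalar by which the operator
\[
Tf(g)=\sum_{u\in N(k)}f(wug)
\]
acts on $\tau_e$.

\begin{prop}\label{P:top}
Assume that $\Delta(e)$ is a unit.
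\begin{itemize}
\item[(i)] $J_e$ has degree at most $2r$ in $x$, and the coefficient of $x^{2r}$ is $q^{r-\dim N}\theta_e$.
\item[(ii)] The function $\gamma_e(s)$ depends only on $\tau_e$.
\end{itemize}
\end{prop}
\begin{proof}
Put $e'=\pi^{-1}e=e\cdot\omega^\vee(\pi^{-1})$. By (\ref{E:change}), $\gamma_{e'}=t^{2r}\gamma_e$. Let $\phi_s\in I(s)$ be the function whose restriction to $G(\cO)$ is inflated from $\bar\phi$. Its support is $P(F)wN(\cO)$, and $\ell_{e',s}(\phi_s)=1$.

Identify the vectors of $I(\pm s)$ fixed by the first congruence subgroup with $\bar I$. Then $\cM(s)$ acts on $\tau_e$ by a scalar, and applying $\ell_{e',-s}$ to $\cM(s)\phi_s$ shows that this scalar is $\gamma_{e'}(s)$. This proves (ii). Evaluating $\cM(s)\phi_s$ at $w$ instead, we find for large $\Re s$ that
\[
\gamma_{e'}(s)=\int_N\phi_s(wuw)\,du=q^{-\dim N}\theta_e+O(t),
\]
because the set $h(u)=h$ contributes a constant multiple of $t^h$. Since $c(s)$ and $J_e(s)$ are $1+O(t)$, equation (\ref{E:FE}) gives
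\[
J_e(-s)=t^{-2r}\bigl(q^{-\dim N}\theta_e+O(t)\bigr).
\]
This is (i), as $t^2=qx^2$.
\end{proof}

\section{\bf The Unramified Case}\label{S:unram}

In this section, $\Delta(e)$ is a unit and $p$ exceeds a suitable absolute constant. The algebra $E$ is unramified, and is described by the class $\sigma$ in $S_n$ of the Frobenius permutation of $Z_{\bar e}$. If $\varrho$ is the standard representation of $S_n$, of dimension $n-1$, then
\[
\zeta(s+\tfrac12)/\zeta_E(s+\tfrac12)=\det(1-x\varrho(\sigma)).
\]

\subsection{\bf Generalized Gelfand--Graev representations.}
The representation
\[
\Gamma_\sigma=\Ind_{N(k)}^{G(k)}(\bar\psi\circ\bar e)
\]
depends only on $\sigma$, and so does $\tau_\sigma:=\tau_e$. The $\Gamma_\sigma$ are Kawanaka's generalized Gelfand--Graev representations \cite{Kaw} for the rational forms of the orbit $F_4(a_3)$ or $E_8(a_7)$. This orbit is special and self-dual, with component group $S_n$. Let $\mathcal F$ be the corresponding family of unipotent characters.

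The dimension of a unipotent representation $\tau$ is a polynomial in $q$. Write its leading term as $q^{A_\tau}/n_\tau$, where $n_\tau$ is a positive integer, and let $a_\tau$ be its order at $q=0$. We use the following known results.
\begin{itemize}
\item[(F1)] If a unipotent $\tau$ occurs in some $\Gamma_\sigma$, then $A_\tau\geq\dim N$, with equality only if $\tau\in\mathcal F$. For $\tau\in\mathcal F$,
\[
\sum_\sigma\frac{\langle\Gamma_\sigma,\tau\rangle}{|Z_{S_n}(\sigma)|}=\frac1{n_\tau},
\]
the sum being over conjugacy classes. See \cite[Theorem 11.2]{L2} and \cite[Theorem 3.7 and Remark 3.8]{GM}.
\item[(F2)] Let $\tau$ be the principal series unipotent representation attached to the character $\phi_{d,b}$ of $W$. The central element $T_{w_0}$ of the Hecke algebra acts on the $\tau$-isotypic part of $\Ind_{B(k)}^{G(k)}1$ by $(-1)^bq^{|\Phi^+|-(a_\tau+A_\tau)/2}$. Its square is given by \cite[(5.12.2)]{L1} (see also \cite[\S9.2]{GP}), and the sign is that of $w_0$ in $\phi_{d,b}$. On $\mathcal F$ one has $a_\tau+A_\tau=|\Phi^+|$.
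\item[(F3)] The following are complete lists of the principal series members of $\mathcal F$ with the indicated $n_\tau$ \cite[\S13.9]{Ca}:
\[
\begin{array}{lll}
F_4,& n_\tau=4: & \phi_{16,5},\ \phi_{4,7}',\ \phi_{4,7}'';\\
F_4,& n_\tau=8: & \phi_{9,6}',\ \phi_{9,6}'',\ \phi_{4,8},\ \phi_{1,12}',\ \phi_{1,12}'';\\
E_8,& n_\tau\in\{4,12\}: & \phi_{1344,19},\ \phi_{7168,17},\ \phi_{448,25};\\
E_8,& n_\tau=8: & \phi_{4200,18},\ \phi_{2688,20},\ \phi_{168,24}.
\end{array}
\]
\end{itemize}

The representation $\tau_\sigma$ occurs once in $\Gamma_\sigma$. Its dimension is at most $|G(k)/P(k)|$, so that $A_{\tau_\sigma}\leq\dim N$ since $q$ is large. By (F1), $\tau_\sigma\in\mathcal F$. Put $\epsilon_\sigma=(-1)^b$, where $\tau_\sigma$ corresponds to $\phi_{d,b}$. On $\bar I$ we have $T_{w_0}=q^{|\Phi_M^+|}T$. So (F2) and Proposition \ref{P:top} show that
\begin{equation}\label{E:lead}
\text{$J_e$ has degree $2r$ and leading coefficient $\epsilon_\sigma q^{r-|\Phi^+|/2}$.}
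\end{equation}

\subsection{\bf Location of the zeros.}
\begin{prop}\label{P:divide}
We have $J_e=D/Q$, where $Q\in\Z[x]$ has degree $n-1$, satisfies $Q(0)=1$ and divides $\prod_{j=2}^n(1-x^j)$. The inverse roots of $Q$ have sum $\mathrm{tr}\,\varrho(\sigma)$ and product $\epsilon_\sigma$.
\end{prop}
\begin{proof}
Write $J_e/D=U/Q$, with coprime $U,Q\in\Q[x]$ of constant term $1$. Regarding them as functions of $s$, we have by (\ref{E:FE})
\begin{equation}\label{E:gammaQ}
\gamma_e(s)=a(s)D(-s)\,\frac{U(-s)\,Q(s)}{U(s)\,Q(-s)}.
\end{equation}
For $\Re s<0$, the left side is holomorphic, while $a(s)$, $D(-s)$ and $Q(-s)$ are finite and nonzero. So if $s_0$ is a zero of $U$ with $\Re s_0<0$, then $-s_0$ is a zero of at least the same multiplicity. The inverse root in $x$ corresponding to $s_0$ is $q^{s_0+1/2}$. Hence the leading coefficient of $U$ has absolute value at least $q^{(\deg U)/2}$.

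On the other hand, $Q$ divides $D$, so its inverse roots have absolute value at most $1$. By (\ref{E:sums}) and (\ref{E:lead}), the leading coefficients of $J_e$ and $D$ have the same absolute value, and hence so do those of $U$ and $Q$. This forces $U=1$, and all inverse roots of $Q$ lie on the unit circle. Thus $Q$ divides the product of the factors of $D$ with $l=0$. Its degree and the product of its inverse roots follow from (\ref{E:sums}) and (\ref{E:lead}), and their sum from Proposition \ref{P:linear}.
\end{proof}

\begin{lemma}\label{L:sign}
If $\sigma$ has order $2$ or $4$, then $\epsilon_\sigma=\mathrm{sgn}(\sigma)$.
\end{lemma}
\begin{proof}
By Proposition \ref{P:top}(ii), $\tau_\sigma$ determines $\gamma_e$. By (\ref{E:gammaQ}), the zeros of $\gamma_e$ in $\Re s<0$ determine $Q$, and hence the number of fixed points of $\sigma$. Two distinct classes have the same number of fixed points only in the following cases: a double transposition and a $4$-cycle, or the types $(3,2)$ and $(5)$ in $S_5$. If such a pair shared the same $\tau$, then (F1) would give $1/n_\tau=\frac18+\frac14$ or $\frac16+\frac15$, which is impossible.

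So $\sigma\mapsto\tau_\sigma$ is injective, and (F1) gives $n_{\tau_\sigma}=|Z_{S_n}(\sigma)|$. This order is $8$ for a double transposition and $4$ for a $4$-cycle. For a transposition it is $4$ if $n=4$ and $12$ if $n=5$. Now apply (F3).
\end{proof}

\subsection{\bf The unramified formula.}
\begin{thm}\label{T:unram}
If $p$ is sufficiently large and $\Delta(e)$ is a unit, then $\cP_e=1$.
\end{thm}
\begin{proof}
We must show that $Q=\det(1-x\varrho(\sigma))$. Let $\varphi_i$ be the $i$-th cyclotomic polynomial, normalized to have constant term $1$. For $n=4$, Proposition \ref{P:divide} leaves these possibilities:
\[
\begin{array}{|c|c|c|c|c|}
\hline
\mathrm{tr}\,\varrho(\sigma) & 3 & 1 & 0 & -1\\ \hline
Q & \varphi_1^3 & \varphi_1^2\varphi_2\ \text{ or }\ \varphi_1\varphi_4 & \varphi_1\varphi_3 & \varphi_1\varphi_2^2\ \text{ or }\ \varphi_2\varphi_4\\ \hline
\end{array}
\]
For $n=5$ and $\mathrm{tr}\,\varrho(\sigma)\geq0$, the possibilities are the same polynomials multiplied by $\varphi_1$. Whenever there are two candidates, $\sigma$ has order $2$ or $4$, and the candidates have opposite leading coefficients. Lemma \ref{L:sign} selects the desired one.

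It remains to treat $n=5$ and $\sigma$ of type $(3,2)$ or $(5)$. Put $f=3$ or $5$ respectively. The candidates are $\varphi_1\varphi_2\varphi_3$, $\varphi_5$ and $\varphi_3\varphi_4$. Their coefficients of $x^2$ are $0$, $1$ and $2$, so they are distinct modulo $f$.

Let $F'/F$ be unramified of degree $f$, with character $\psi\circ\mathrm{Tr}$, and use primes for the objects attached to $e$ over $F'$. The Galois group permutes the terms of the sum $C_h'$ in (\ref{E:expand}), preserving their values. Its fixed points in $N(F')/N(\cO')$ are $N(F)/N(\cO)$, since $N$ is a successive extension of copies of $\mathbb G_a$. On $N(F)$, the character is $\psi_{fe}$. Hence $C'_h\equiv C_h\pmod f$. As $q^f\equiv q\pmod f$, we get $J_e'\equiv J_e$ and $D'\equiv D$ in $\Z[1/p][x]$ modulo $f$. The Frobenius class over $F'$ is $\sigma^f$, which has already been treated. Therefore
\[
Q\equiv Q'=\det(1-x\varrho(\sigma^f))\equiv\det(1-x\varrho(\sigma))\pmod f,
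\]
and this identifies $Q$.
\end{proof}

\section{\bf Eisenstein Series and a Product Formula}\label{S:global}

\subsection{\bf Fourier coefficients.}
Now let $F$ be a number field with absolute discriminant $d_F$. Let $\xi_F$ be its completed zeta function, including the factor $d_F^{s/2}$, so that $\xi_F(s)=\xi_F(1-s)$. Put
\[
\cE(g,s)=\sum_{\eta\in P(F)\backslash G(F)}f_s^0(\eta g),\qquad
\cE^*(g,s)=\cE(g,s)\prod_{(j,l)\in\Sigma}\xi_F\bigl(j(s+\tfrac12)+l\bigr),
\]
where $f_s^0$ is spherical at all places. By Langlands' theory \cite{MW}, these continue meromorphically, and the functional equation together with the Gindikin--Karpelevich formula reads
\begin{equation}\label{E:globalFE}
\cE^*(g,s)=\cE^*(g,-s).
\end{equation}

Let $\psi$ be the standard character of $F\backslash\A$. At a finite place $v$, write $\psi_v(z)=\psi_v^0(d_vz)$, where $\psi_v^0$ has conductor $\cO_v$ and $d_v$ generates the different. Take $d_v=1$ at the archimedean places and at almost all finite places. For nondegenerate $e\in V(F)$, let
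\[
\cE_e(g,s)=\int_{N(F)\backslash N(\A)}\cE(ug,s)\,\psi_e(u)^{-1}\,du,
\]
with the measure of total mass $1$. When we unfold the integral, Lemma \ref{L:geom} shows that only the open orbit of $N(F)$ on $P(F)\backslash G(F)$ contributes. By (\ref{E:change}), for $m\in M(\A)$ and large $\Re s$,
\begin{equation}\label{E:unfold}
\cE_e(m,s)=d_F^{-(\dim N)/2}\,|\omega(m)|^{\kappa/2-s}\prod_vJ_{e_v}(s),\qquad e_v=d_v\,(e\cdot m_v).
\end{equation}
At an archimedean place, $J_{e_v}$ is defined by the same integral as before.

\subsection{\bf The product formula.}
For a nondegenerate integral element $e_v$ at a finite place, put
\[
\widetilde\cP_{e_v}(s)=q_v^{\delta(e_v)s}\,\cP_{e_v}(s),\qquad
\Psi_{e_v}(s)=\widetilde\cP_{e_v}(-s)/\widetilde\cP_{e_v}(s).
\]
These are nonzero rational functions of $q_v^{-s}$. Write $\Psi_p$ for the function attached to $e_0$ over $\Q_p$. By Theorem \ref{T:unram}, $\Psi_p=1$ for almost all $p$.

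\begin{prop}\label{P:product}
Let $F$ be totally real, and let $e\in V(F)$ be nondegenerate with $E=E_e$ totally real. For each finite $v$, choose $e_v\in V(\cO_v)$ with algebra $E\otimes_FF_v$, such that $e_v=e$ for almost all $v$. Then
\[
\prod_{v<\infty}\Psi_{e_v}(s)=\prod_p\Psi_p(s)^{[F:\Q]}.
\]
\end{prop}
\begin{proof}
Over $\R$, for a fixed large real $s$, the integral $J_{\varepsilon e_0}(s)$ tends to a positive limit as $\varepsilon\to0$. Fix $e_\infty=\varepsilon e_0$, with $\varepsilon>0$, such that $J_{e_\infty}$ is not identically zero. By \S\ref{SS:rings}(b), we can choose $m$ in (\ref{E:unfold}) so as to obtain the given $e_v$ at the finite places and $e_\infty$ at every real place.

Let $d_{E/F}$ be the norm of the relative discriminant. Computing $\prod_v|\Delta(e_v)|_v$ in two ways gives
\[
d_F^{-2r}\,|\omega(m)|^2=|\Delta(e_\infty)|^{[F:\Q]}\;d_{E/F}^{-1}\prod_{v<\infty}q_v^{-2\delta(e_v)}.
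\]
By (\ref{E:sums}), the normalizing factor of $\cE^*$ contains $d_F^{(2r+n-1)s/2}$, and its finite Euler factors cancel the factors $D$ in (\ref{E:defP}). The conductor of $\xi_E/\xi_F$ is $d_F^{n-1}d_{E/F}$. So (\ref{E:unfold}) becomes
\[
\cE_e^*(m,s)=C\cdot A(s)^{[F:\Q]}\cdot\frac{\xi_E(s+\frac12)}{\xi_F(s+\frac12)}\cdot\prod_{v<\infty}\widetilde\cP_{e_v}(s).
\]
Here $C\neq0$ is independent of $s$. The function $A(s)$ is $|\Delta(e_\infty)|^{-s/2}J_{e_\infty}(s)$ times a fixed quotient of real gamma factors, so it is independent of $F$ and $E$. The last product is finite by Theorem \ref{T:unram}.

The case $F=\Q$, $e_v=e=e_0$ shows that $A$ is meromorphic. By (\ref{E:globalFE}) and the functional equations of $\xi_E$ and $\xi_F$,
\[
\prod_{v<\infty}\Psi_{e_v}(s)=\bigl(A(s)/A(-s)\bigr)^{[F:\Q]}.
\]
Comparing with the same special case proves the proposition.
\end{proof}

\subsection{\bf Separating the primes.}
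\begin{cor}\label{C:separate}
Let $F_v$ be a finite extension of $\Q_p$, and let $e_v\in V(\cO_v)$ be nondegenerate. Then $\Psi_{e_v}$ is a constant multiple of $\Psi_p^{[F_v:\Q_p]}$.
\end{cor}
\begin{proof}
By weak approximation and Krasner's lemma, there is a totally real field $F$ with $F\otimes\Q_p=F_v$, and a totally real \'etale $F$-algebra $E$ whose completion is $E_{e_v}$. Choose integral elements at the other finite places, and group the factors in Proposition \ref{P:product} by residue characteristic. We get an identity $\prod_{p'}H_{p'}(p'^{-s})=1$, with finitely many rational functions $H_{p'}$, where $H_p(p^{-s})=\Psi_{e_v}/\Psi_p^{[F_v:\Q_p]}$.

The zeros and poles of $H_{p'}(p'^{-s})$ form finitely many cosets of $2\pi i\Z/\log p'$. Two cosets belonging to different primes meet in at most one point. So no factor has a zero or pole, and each $H_{p'}$ is a monomial. By unique factorization, each is constant.
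\end{proof}

\section{\bf Main Theorems}\label{S:main}

\subsection{\bf Main local theorem.}
\begin{thm}\label{T:local}
Let $F$ be any nonarchimedean local field of characteristic $0$. Let $e\in V(\cO)$ be nondegenerate, with quartic or quintic algebra $E$ and with $[\cO_E:R_e]=q^\delta$. Then
\[
\int_Nf_s^0(wu)\,\psi_e(u)^{-1}\,du=\frac{\zeta_E(s+\frac12)}{\zeta(s+\frac12)}\cdot\frac{\cP_e(s)}{\prod_{(j,l)\in\Sigma}\zeta(j(s+\frac12)+l)},
\]
where $\cP_e$ is a polynomial in $x=q^{-s-1/2}$ of degree $2\delta$, with constant term $1$ and coefficients in $\Z[1/p]$. It satisfies
\[
q^{\delta s}\,\cP_e(s)=q^{-\delta s}\,\cP_e(-s).
\]
In particular, $\cP_e=1$ if $R_e$ is the maximal order.
\end{thm}
\begin{proof}
Apply Corollary \ref{C:separate} to $e_0$ over the unramified extension of $\Q_p$ of degree $f$. It shows that $\Psi_p^f$ is a rational function of $p^{-fs}$. So the finite set of zeros and poles of $\Psi_p$, in the variable $p^{-s}\in\C^\times$, is stable under the $f$-th roots of unity. As $f$ is arbitrary, this set is empty and $\Psi_p$ is a monomial. By the same corollary, $\Psi_e$ is a monomial for every $F$ and $e$.

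By (\ref{E:defP}), $\cP_e$ is a polynomial divided by $D$, so it has no poles for $\Re s>-\frac12$. As $\Psi_e$ is a monomial, it has none for $\Re s<\frac12$ either. Since $\cP_e\in1+x\Z[1/p][[x]]$, it is a polynomial with constant term $1$.

For $e_0$ over $\Q_p$, Proposition \ref{P:top}(i), which holds for every $p$, gives
\[
\deg\cP_{e_0}\leq2r+(n-1)-\deg D=0.
\]
Hence $\cP_{e_0}=1$ and $\Psi_p=1$ for all $p$. By Corollary \ref{C:separate}, every $\Psi_e$ is constant, and therefore $\deg\cP_e=2\delta$. If $\delta=0$, this gives $\cP_e=1$ and $\Psi_e=1$.

For general $e$, globalize as in the proof of Corollary \ref{C:separate}. By \S\ref{SS:rings}(c), we may take elements with $\delta=0$ at all other finite places. Then Proposition \ref{P:product} gives $\Psi_e=1$.
\end{proof}

We record two consequences.

\begin{cor}
If $\delta(e)=1$, then
\[
\cP_e=1+\bigl(|Z_{\bar e}(k)|-\nu\bigr)x+qx^2,
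\]
where $\nu$ is the number of factors of $E$ with residue field $k$.
\end{cor}
\begin{proof}
If the forms making up $\bar e$ were linearly dependent, we could change basis and divide one form by $\pi$. This would lower $\delta$ by $3$ for $F_4$ and by $5$ for $E_8$, which is impossible. So Proposition \ref{P:linear} gives the coefficient of $x$. The functional equation gives that of $x^2$.
\end{proof}

\begin{cor}
Let $R_e$ be maximal, let $\Re s>-\frac12$, and let $\ell$ be any nonzero element of $\mathrm{Hom}_N(I(s),\psi_e)$. Then $\ell(f_s^0)\neq0$, and for $m\in M(F)$,
\[
\frac{\ell(m\cdot f_s^0)}{\ell(f_s^0)}=
\begin{cases}
|\omega(m)|^{\kappa/2}\,\widetilde\cP_{e\cdot m}(s)&\text{if $e\cdot m\in V(\cO)$;}\\
0&\text{otherwise.}
\end{cases}
\]
\end{cor}
\begin{proof}
By Lemma \ref{L:unique}, we may take $\ell=\ell_{e,s}$, and Theorem \ref{T:local} shows that $J_e(s)\neq0$. If $e\cdot m$ is integral, then $|\omega(m)|=q^{-\delta(e\cdot m)}$, and the formula follows from (\ref{E:change}). Otherwise $\psi_{e\cdot m}$ is nontrivial on $N(\cO)$, which fixes $f_s^0$.
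\end{proof}

\subsection{\bf Main global theorem.}
Inserting Theorem \ref{T:local} into the unfolded integral of \S\ref{S:global} gives the generic Fourier coefficients over any number field. Over $\Q$, the result is the following, where the zeta functions are now the global ones.

\begin{thm}\label{T:global}
Let $e\in V(\Z)$ be nondegenerate, with quartic or quintic ring $R$, and put $E=R\otimes\Q$. For $g\in G(\R)$ and large $\Re s$,
\[
\cE_e(g,s)=W_e(g,s)\cdot\frac{\zeta_E(s+\frac12)}{\zeta(s+\frac12)}\cdot\frac{\cP_e(s)}{\prod_{(j,l)\in\Sigma}\zeta(j(s+\frac12)+l)},
\]
where
\[
W_e(g,s)=\int_{N(\R)}f_s^0(wug)\,\psi_e(u)^{-1}\,du
\]
and $\cP_e(s)$ is the product of the polynomials of Theorem \ref{T:local} over the primes dividing $[\cO_E:R]$. The function $[\cO_E:R]^s\,\cP_e(s)$ is even in $s$, and $\cP_e=1$ when $R=\cO_E$.
\end{thm}

\end{document}
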